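\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{{\rm i}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Geom}{\mathrm{Geom}}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\title[Stationary half-space geometric LPP: a short proof]{A short proof of the diagonal formulas for stationary half-space geometric last passage percolation}
\author{Claude}
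\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zeng found Fredholm Pfaffian formulas for the diagonal passage time of stationary half-space geometric last passage percolation in all three phases, together with their critical limits. We give a short proof of these results. By Schur's Pfaffian identity, the two rows that carry the initial condition add an exact rank-two term to a kernel that does not depend on them. The asymptotics need only one estimate on a circle and the monotonicity of distribution functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Last passage percolation (LPP) is a zero-temperature model in the Kardar--Parisi--Zhang (KPZ) universality class. In a half-space its fluctuations depend on a boundary parameter, and its point-to-point passage times have a Pfaffian structure \cite{BR01,BBCS}. Each value of the boundary parameter comes with a family of stationary measures \cite{BC23}. The stationary models lie outside the range of parameters in which the Pfaffian formulas hold, so their distributions have to be reached by analytic continuation.

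Zeng \cite{Z} carried this out for geometric weights, and obtained the law of the diagonal passage time in every phase, at finite time and under critical scaling. We give a short proof of these two theorems, with the same formulas and the same ranges of parameters.

\subsection{The model and its stationary initial conditions}
Write $\omega\sim\Geom(u)$ if $\Pb(\omega=k)=(1-u)u^k$ for $k\in\Z_{\ge0}$. Fix $q\in(0,1)$, put $a=\sqrt q$, and let $r\in(0,1/a)$. Given an initial condition $G(\cdot,1)$, define for $N>M\ge2$ and for $N\ge2$ respectively
\begin{equation}\label{rec}
\begin{aligned}
G(N,M)&=\omega_{N,M}+\max\{G(N-1,M),G(N,M-1)\},&\quad \omega_{N,M}&\sim\Geom(q),\\
G(N,N)&=\omega_{N,N}+G(N,N-1),&\omega_{N,N}&\sim\Geom(ra).
\end{aligned}
\end{equation}
The weights are independent of each other and of the initial condition.

Let $s\in(a,1]$ with $rs<1$. Take a $\Geom(a/s)$ random walk $R_1$ and a $\Geom(as)$ random walk $R_2$, both started at $0$, and $\xi\sim\Geom(rs)$, all independent. The two-parameter stationary measure of \cite[Proposition 3.2]{BC23} is the law of\footnote{This is the form in \cite[Definition 1]{OZ}, and it is the process realized by the two-row model in \cite[Section 6.2]{Z}. In \cite[Definition 1.2]{Z} the increment $R_2(x)-R_2(k-1)$ is written as $R_2(x-k+1)$.}
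\begin{equation}\label{stat}
\mathcal I_{r,s}(x)=R_2(x)+\max\Big\{0,\ \max_{1\le k\le x}\big(R_1(k)-R_2(k-1)-\xi\big)\Big\},\qquad x\in\Z_{\ge0}.
\end{equation}

\subsection{Phase diagram}
As in \cite{Z}, there are three cases.
\begin{itemize}
\item High density (HD): $s\in(a,1)$, $r\in(0,1/s)\setminus\{s,a\}$, and $G(1+x,1)=\xi+\mathcal I_{r,s}(x)$.
\item Maximal current (MC): $s=1$, $r\in(0,1)$, and $G(1+x,1)=\xi+\mathcal I_{r,1}(x)$.
\item Low density (LD): $r\in(a,1/a)$, and $G(1+\cdot,1)$ is a $\Geom(a/r)$ random walk started at $0$.
\end{itemize}
We denote $\Pb(G(N,N)\le d)$ in these cases by $F^{HD}_{r,s}(d,N)$, $F^{MC}_{r,1}(d,N)$ and $F^{LD}_r(d,N)$.

\subsection{Main results}
The following are \cite[Theorems 1.5 and 1.6]{Z}. The functions that appear in them are defined in Section \ref{sec:def}.

\begin{thm}\label{thm:finite}
Let $N\ge1$ and $d\ge0$ be integers.
\begin{itemize}
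\item[(1)] In the High density phase,
\[
F^{HD}_{r,s}(d,N)=\frac{s\,\psi(d,N+1)-(r+s)\,\psi(d-1,N+1)+r\,\psi(d-2,N+1)}{s-r}.
\]
\item[(2)] In the Maximal current phase,
\[
F^{MC}_{r,1}(d,N)=\frac{\eta(d,N+1)-(1+r)\,\eta(d-1,N+1)+r\,\eta(d-2,N+1)}{1-r}.
\]
\item[(3)] In the Low density phase, $F^{LD}_r(d,N)=\theta(d,N)-\theta(d-1,N)$.
\end{itemize}
\end{thm}

For the critical scaling, put
\begin{equation}\label{scale}
\mu=\frac{2a}{1-a},\qquad c_0=\frac{2a(1+a)}{(1-a)^3},\qquad \epsilon=(c_0N/2)^{-1/3},\qquad r=1+\epsilon\tilde r,\qquad s=1+\epsilon\tilde s .
\end{equation}

\begin{thm}\label{thm:limit}
For every $\tilde d\in\R$, the probability $\Pb\big(\epsilon(G(N,N)-\mu N)\le\tilde d\,\big)$ converges as $N\to\infty$ to
\begin{itemize}
\item[(1)] $\mathcal L'(\tilde d)+(\tilde s-\tilde r)^{-1}\mathcal L''(\tilde d)$ in the High density phase, for $\tilde s<0$ and $\tilde r\in(-\infty,-\tilde s)\setminus\{\tilde s\}$;
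\item[(2)] $\Phi'(\tilde d)-\tilde r^{-1}\Phi''(\tilde d)$ in the Maximal current phase, for $\tilde s=0$ and $\tilde r<0$;
\item[(3)] $\Xi'(\tilde d)$ in the Low density phase, for $\tilde r\in\R$.
\end{itemize}
The functions $\mathcal L$, $\Phi$ and $\Xi$ are entire.
\end{thm}

\begin{remark}
We write Zeng's functions in vector form. Appendix \ref{app} expands them into the expressions printed in \cite{Z}, and lists the misprints in the limiting expressions there. The most important one is that the term $-2\tilde s^2$ in $\mathcal L$ should be $-\tilde s^2$.
\end{remark}

The method of removing corner weights by a shift argument and then continuing analytically was developed in full space in \cite{FS06,BFP}. Betea, Ferrari and Occelli \cite{BFO} adapted it to half-space exponential LPP with product stationary data, and \cite{Z} builds on their work. Two-parameter stationary data were treated for the KPZ equation in \cite{BKL} and for the log-gamma polymer in \cite{ZZ}. Occelli and Zeng \cite{OZ} recently found formulas for the model without the offset $\xi$, and a different formula in the Low density phase. They use a larger model, again followed by a reformulation of the kernel, analytic continuation and steepest descent.

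\subsection{Strategy of the proof}
We use two external results: the Fredholm Pfaffian formula for the inhomogeneous model and, in the Maximal current phase only, its symmetry in the parameters. Both are also the starting point of \cite{Z}. No result of \cite{Z} is used.

The stationary model arises when the parameters $t,s$ of the first two rows satisfy $st=1$. In \cite{Z} the kernel is split by extracting the residues at $t$. The remainder still depends on $t$ and contains many terms with a prefactor $1-st$, each of which can meet a sum that diverges like $(1-st)^{-1}$. All of these must be followed through the square of the kernel. We show instead that the full kernel is exactly
\[
K+\frac{1-st}{s-t}\,X^s\wedge X^t ,
\]
where $K$ depends on neither $s$ nor $t$. The High density formula then follows from a one-line identity between vectors, and the singularity at $st=1$ sits in a single geometric series.

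In the other two phases we use the one-row version of this splitting, followed by the resolvent step of \cite{BFO,Z}. Analogous rank-one splittings in full space appear in \cite{FS06,BFP}.

The asymptotic analysis treats the three phases together. Circles replace the steepest descent paths of \cite{Z}, and monotonicity replaces the differentiation of Fredholm Pfaffians under the limit.

\subsection{Outline}
Sections \ref{sec:not} and \ref{sec:def} contain the notation and the formulas. Theorem \ref{thm:finite} is proved in Sections \ref{sec:HD} and \ref{sec:LD}, and Theorem \ref{thm:limit} in Section \ref{sec:asy}. Appendix \ref{app} translates our notation into that of \cite{Z}.

\section{Basic notation}\label{sec:not}

Fix $d\in\Z_{\ge0}$. The variables $k,\ell$ range over $\{d+1,d+2,\dots\}$, and $\langle f,g\rangle=\sum_{k>d}f(k)g(k)$. A \emph{vector} is a column $v=(v_1,v_2)^T$ of functions of $k$, and $\e_1,\e_2$ are the coordinate columns. A \emph{kernel} is a skew-symmetric $2\times2$ matrix kernel. We put $J(k,\ell)=\delta_{k\ell}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
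\begin{gather*}
(v\wedge v')(k,\ell)=v(k)v'(\ell)^T-v'(k)v(\ell)^T,\qquad [v,v']=\langle v_2,v_1'\rangle-\langle v_1,v_2'\rangle,\\
\Pf(J-K)=\sum_{n\ge0}\frac{(-1)^n}{n!}\sum_{k_1,\dots,k_n>d}\Pf\big(K(k_i,k_j)\big)_{i,j=1}^n .
\end{gather*}

Each phase comes with a diagonal parameter $\rho$, a list $\x$ of row parameters and an integer $m$. Here $a^{[N-1]}$ stands for $N-1$ copies of $a$.
\[
\begin{array}{c|ccc}
&\rho&\x&m\\\hline
\text{HD}&r&a^{[N-1]}&2\\
\text{MC}&1&a^{[N-1]},\,r&1\\
\text{LD}&r&a^{[N-1]}&1
\end{array}
\]
Let $x_*$ be the largest of $a$ and the entries of $\x$. Define
\begin{gather*}
H(z)=\prod_{x\in\x}\frac{1-x/z}{1-xz},\qquad f^u(k)=\frac{u^{k+m-1}}{H(u)},\qquad b_u(z)=\frac{z-u}{1-uz},\\
p(z)=\Big(\frac{z-\rho}{z^2-1},\ \frac1{1-\rho z}\Big)^T,\qquad E(k,\ell)=-\sgn(k-\ell)\,\rho^{|k-\ell|-1}.
\end{gather*}
Note that $H(1/z)=1/H(z)$. Let $\gamma$ consist of small counterclockwise circles around the points $1/x$, $x\in\x$. For a rational function $\sigma$, or a column of two such functions, put
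\[
I[\sigma](k)=\oint_\gamma\frac{dz}{2\pi\I}\frac{H(z)}{z^{k+m}}\sigma(z),\qquad
A[\sigma](k,\ell)=\oint_\gamma\oint_\gamma\frac{dz\,dw}{(2\pi\I)^2}\frac{H(z)H(w)}{z^{k+m}w^{\ell+m}}\,\frac{z-w}{zw-1}\,\sigma(z)\sigma(w)^T .
\]
The basic kernel is
\begin{equation}\label{K}
K=A[p]+Q\wedge f^\rho\e_2+E\,\e_2\e_2^T,\qquad Q=I[p/b_\rho],
\end{equation}
and the basic vectors are
\begin{equation}\label{X}
X^u=U^u-Y^u,\qquad U^u=I[b_up]+\frac{1-u\rho}{u-\rho}f^\rho\e_2,\qquad Y^u=f^u\cdot\Big(1-u\rho,\ \frac{1-u^2}{u-\rho}\Big)^T .
\end{equation}

Put $\Pi(u,t)=f^u(d+1)f^t(d+1)$. Summing geometric series gives
\begin{equation}\label{geom}
\langle f^u,f^t\rangle=\frac{\Pi(u,t)}{1-ut},\qquad
(Ef^t)(k)=\frac{f^t(d+1)\rho^{k-d-1}}{t-\rho}-\frac{(1-t^2)f^t(k)}{(1-\rho t)(t-\rho)} .
\end{equation}
When these series diverge, \eqref{geom} is their definition. Since $\Pi(u,1/u)=1$, the function
\begin{equation}\label{Delta}
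\Delta(u,t)=\frac{1-\Pi(u,t)}{1-ut}
\end{equation}
is analytic across $ut=1$. Its value there is $\Delta(u,1/u)=u\,\partial_u\log f^u(d+1)=d+m-uH'(u)/H(u)$.

\section{Definition of the distribution functions}\label{sec:def}

The finite time formulas contain an auxiliary parameter $t$, which we keep free for use in the proofs. For $d<0$ we set $\psi=\eta=\theta=0$.

\subsection{Finite time formula for the High density phase}
Let $\cG v=KJ^{-1}v$, where $J^{-1}v=(-v_2,v_1)^T$. Write $\cG=\cG_0+\cE$, where $\cE v=(Ev_1)\e_2$ is the contribution of the last term of \eqref{K}.

\begin{defin}\label{def:HD}
Put
\begin{align*}
V&=\frac{\cG^2Y^t-2\cG U^t+U^t}{t-s},\\
c&=\Delta(s,t)-\frac{(1-r^2)\Pi(s,t)}{(s-r)(t-r)}+\frac{[X^s,\cG_0Y^t-2U^t]+[U^s,Y^t+\cE Y^t]}{t-s}.
\end{align*}
Then $\psi(d,N+1)$ is the value at $t=1/s$ of
\begin{equation}\label{psi}
(c-1)\Pf(J-K)+\Pf(J-K-X^s\wedge V).
\end{equation}
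\end{defin}

\subsection{Finite time formulas for the Maximal current and Low density phases}
Let $\gamma'$ be a counterclockwise loop around $\rho$, $1/\rho$ and $1/t$ that encloses neither $0$ nor any point $1/x$. For a column $\sigma$, let $I^+[\sigma]$ be defined like $I[\sigma]$, except that the second component is integrated over $\gamma\cup\gamma'$.

\begin{defin}\label{def:LD}
Put
\begin{gather*}
X=I^+[p]=I[p]-f^\rho\e_2,\qquad Z=I^+[b_tp],\qquad \overline K=K-X\wedge Z,\\
\sigma(z)=\frac{(1-z^2)\,p(z)}{(z-\rho)(1-tz)},\qquad h(k)=f^t(d+1)\oint_{\gamma'}\frac{dz}{2\pi\I}\,z^{d-k}\sigma_2(z),\\
\Omega=A[p](f^t\e_2)-\langle Q_2,f^t\rangle I[p]+\langle I[p_2],f^t\rangle Z,\\
\phi=\Omega+\Pi(\rho,t)I^+[\sigma]-h\,\e_2,\qquad \bar c=\Delta(\rho,t)+\langle I[p_2],f^t\rangle .
\end{gather*}
Then $\eta(d,N+1)$ for the MC data, and $\theta(d,N)$ for the LD data, are the values at $t=1/\rho$ of
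\begin{equation}\label{theta}
(\bar c-1)\Pf(J-\overline K)+\Pf(J-\overline K-X\wedge\phi).
\end{equation}
\end{defin}

\subsection{Asymptotic limits}
Let $\tilde\rho=\tilde r$ in HD and LD, and $\tilde\rho=0$ in MC. Let $\tilde t=-\tilde s$ in HD, and $\tilde t=-\tilde\rho$ otherwise. Put $\widetilde H(\zeta)=e^{\zeta^3/3}$ in HD and LD, and $\widetilde H(\zeta)=e^{\zeta^3/3}(\tilde r-\zeta)/(\tilde r+\zeta)$ in MC. Fix $\kappa$ and $\beta$ such that
\begin{equation}\label{kappa}
\begin{aligned}
&\text{HD:}&&\kappa>\max(|\tilde r|,|\tilde s|),\quad \max(0,\tilde r)<\beta<-\tilde s,\\
&\text{MC:}&&0<\beta<\kappa<-\tilde r,\\
&\text{LD:}&&|\tilde r|<\beta<\kappa.
\end{aligned}
\end{equation}

\begin{defin}\label{def:lim}
The functions $\mathcal L(\tilde d)$, $\Phi(\tilde d)$ and $\Xi(\tilde d)$ are obtained from $\psi$, $\eta$ and $\theta$ by the following substitutions. Here $u,u'$ are any of $z,w,\rho,r,s,t$, and $\tilde z=\zeta$, $\tilde w=\omega$:
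\begin{gather*}
\sum_{k>d}\to\int_{\tilde d}^\infty dk,\qquad du\to d\tilde u,\qquad u-u'\to\tilde u-\tilde u',\qquad 1-uu'\to-(\tilde u+\tilde u'),\\
\frac{H(u)}{u^{k+m}}\to\widetilde H(\tilde u)e^{-k\tilde u},\qquad f^u(k)\to\frac{e^{k\tilde u}}{\widetilde H(\tilde u)},\qquad u^j\to e^{j\tilde u},\qquad
\Delta(u,1/u)\to\tilde d-\frac{\widetilde H'(\tilde u)}{\widetilde H(\tilde u)} .
\end{gather*}
Both $d$ and $d+1$ become $\tilde d$, and $E(k,\ell)$ becomes $-\sgn(k-\ell)e^{\tilde\rho|k-\ell|}$. The contour $\gamma$ becomes the downward line $\operatorname{Re}\zeta=\kappa$, and $\gamma'$ becomes the counterclockwise circle $|\zeta|=\beta$.
\end{defin}

For example, $p$ becomes $\tilde p=\big(\frac{\zeta-\tilde\rho}{2\zeta},-\frac1{\zeta+\tilde\rho}\big)^T$, and the first two terms of $c$ become $\tilde d-\tilde s^2-\frac{2\tilde r}{\tilde s^2-\tilde r^2}$.

\section{Finite time distribution in the High density phase}\label{sec:HD}

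\subsection{The inhomogeneous model}
Let $x_0,x_1,\dots,x_n\in(0,1)$. Take independent weights $\omega_{i,j}\sim\Geom(x_ix_j)$ for $1\le j<i\le n$ and $\omega_{i,i}\sim\Geom(x_0x_i)$. Let $L$ be the maximal weight of an up-right path from $(1,1)$ to $(n,n)$ in $\{j\le i\}$, and put $P(d;x_0;x_1,\dots,x_n)=\Pb(L\le d)$. We quote two facts.

\begin{prop}\label{prop:quoted}
\textup{(a)} \cite[Section 4.2]{BBCS}, \cite[Theorem C.1]{BFO}. Let $\rho=x_0$ and $F(z)=\prod_{i=1}^n\frac{1-x_i/z}{1-x_iz}$. Then $P(d;x_0;x_1,\dots,x_n)=\Pf(J-\mathsf K)$, where
\begin{equation}\label{bigK}
\mathsf K(k,\ell)=\oint\oint\frac{dz\,dw}{(2\pi\I)^2}\frac{F(z)F(w)}{z^kw^\ell}\,\frac{z-w}{zw-1}\,p(z)p(w)^T .
\end{equation}
Both contours are the same circle around $0$. Its radius is slightly below $1$ in the $(2,2)$ entry and slightly above $1$ in the other entries.

\textup{(b)} \cite[(7.56)]{BR01}. The function $P$ is symmetric in $x_0,x_1,\dots,x_n$.
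\end{prop}

The kernel is often printed with $w$ inverted in the $(1,2)$ entry and both variables inverted in the $(2,2)$ entry.

Let $C$ be a clockwise circle of radius slightly above $1$. Moving the contours of the $(2,2)$ entry to $C$ crosses the pole $zw=1$. Its contribution is the counterclockwise integral
\[
\oint_{|z|=1}\frac{dz}{2\pi\I}\frac{z^{\ell-k-1}(1-z^2)}{(z-\rho)(1-\rho z)}=E(k,\ell).
\]
Indeed, for $\ell>k$ the only pole inside is $\rho$, and both sides are skew-symmetric. Hence
\begin{equation}\label{bigK2}
\mathsf K=\big(\text{the integral \eqref{bigK} over }C\times C\big)+E\,\e_2\e_2^T .
\end{equation}
None of our integrands has a residue at infinity, so an integral over $C$ is the sum of the residues outside $C$.

\subsection{Shift argument}
Every site lies on some path. So $\{L\le d\}$ consists of finitely many weight configurations, and $P$ is a polynomial divisible by $\prod_{0\le i<j\le n}(1-x_ix_j)$. In particular
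\[
\Psi(d)=\frac{P(d;r;t,s,a^{[N-1]})}{1-st},\qquad \Theta(d)=\frac{P(d;\rho;t,\x)}{1-\rho t}
\]
are polynomials in the parameters. They vanish for $d<0$. Let $T$ be the shift $(Tg)(d)=g(d-1)$.

\begin{lem}\label{lem:shift}
With the data of the corresponding phase,
\[
F^{HD}_{r,s}=\frac{(1-T)(s-rT)}{s-r}\Psi\Big|_{t=1/s},\qquad
F^{MC}_{r,1}=\frac{(1-T)(1-rT)}{1-r}\Theta\Big|_{\rho=t=1},\qquad
F^{LD}_r=(1-T)\Theta\Big|_{t=1/r}.
\]
\end{lem}

\begin{proof}
If $\omega\sim\Geom(u)$ is independent of an integer-valued $L'\ge0$, then
\begin{equation}\label{deconv}
(1-uT)\,\Pb(L'+\omega\le\cdot)=(1-u)\,\Pb(L'\le\cdot).
\end{equation}
In the model defining $\Psi$, every path visits $(1,1)$ and $(2,1)$. Let $L'$ be the passage time with these two weights set to zero. Two applications of \eqref{deconv} give
\[
(1-rt)\,\Pb(L'\le\cdot)=(1-stT)(1-rtT)\Psi .
\]
Both sides are polynomials. The identity therefore holds whenever the remaining weights are defined, and in particular at $t=1/s$.

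At that value, put $\xi=\omega_{2,2}$ and $R_j(x)=\sum_{i=3}^{x+2}\omega_{i,j}$ for $j=1,2$. Maximizing over the column in which a path enters the second row, we see that the passage time to $(x+2,2)$ is $\xi+\mathcal I_{r,s}(x)$. The higher rows obey \eqref{rec}, so $L'$ has the law of $G(N,N)$. This gives the first formula, also for $s=1$. The second follows by exchanging $r$ and $s$ with Proposition \ref{prop:quoted}(b).

For the third, remove only $\omega_{1,1}$ from the model defining $\Theta$. This gives $\Pb(L'\le\cdot)=(1-rtT)\Theta$. At $t=1/r$ the first row is a $\Geom(a/r)$ random walk.
\end{proof}

It remains to identify $\Psi$ with \eqref{psi} and $\Theta$ with \eqref{theta}.

\subsection{Fredholm Pfaffians}
Let $\alpha>\beta\ge0$, and put $\lambda_1(k)=e^{-\alpha k}$ and $\lambda_2(k)=e^{\beta k}$. A vector $v$ has \emph{type} $(\alpha,\beta)$ if $v_i=O(\lambda_i)$. A kernel has this type if $|K_{ij}(k,\ell)|\le C_0\lambda_i(k)\lambda_j(\ell)$ for some $C_0$. For such a kernel, Hadamard's inequality gives, as in \cite[Lemma 2.5]{BBCS},
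\begin{equation}\label{had}
\big|\Pf\big(K(k_i,k_j)\big)_{i,j=1}^n\big|\le(2n)^{n/2}C_0^n\prod_{i=1}^ne^{-(\alpha-\beta)k_i}.
\end{equation}
So the Fredholm series converges absolutely. Under uniform bounds of this kind it commutes with pointwise limits and preserves analytic dependence on parameters. The same holds on a half-line.

The next lemma is a form of the usual rank-two perturbation formula; compare \cite[Lemma 3.18]{BFO} and \cite[Proposition A.2]{IMS}.

\begin{lem}\label{lem:rank2}
Let a kernel $K$ and vectors $X,v$ have type $(\alpha,\beta)$, and put
\[
\Lambda(v)=\Pf(J-K-X\wedge v)-\Pf(J-K).
\]
Then $\Lambda$ is linear, $\Lambda(X)=0$, and $\Lambda(v-KJ^{-1}v)=[X,v]\Pf(J-K)$.
\end{lem}

\begin{proof}
First restrict to finitely many $k$, so that the Fredholm Pfaffians are Pfaffians of matrices. For $M=J-K$ and any column $y$, skew-symmetry gives
\[
(1+Xy^T)M(1+yX^T)=M-X\wedge My .
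\]
Taking Pfaffians, $\Lambda(My)=(X^Ty)\Pf M$. This proves linearity when $M$ is invertible, and so for all $M$ by continuity. The choice $y=J^{-1}v$ gives the last claim, and $\Lambda(X)=0$ because $X\wedge X=0$. The truncations of $KJ^{-1}v$ converge pointwise and have type $(\alpha,\beta)$ uniformly, so \eqref{had} removes the restriction.
\end{proof}

\subsection{Decomposition of the kernel}
The following two identities are the cases of three and four variables of Schur's Pfaffian identity $\Pf\big(\frac{x_i-x_j}{1-x_ix_j}\big)=\prod_{i<j}\frac{x_i-x_j}{1-x_ix_j}$ (see \cite{St}).

\begin{lem}
We have
\begin{align}
\frac{z-w}{zw-1}\big(b_t(z)b_t(w)-1\big)&=b_t(z)-b_t(w),\label{schur3}\\
\frac{z-w}{zw-1}\big(b_s(z)b_t(z)b_s(w)b_t(w)-1\big)&=\frac{1-st}{s-t}\big(b_s(z)b_t(w)-b_t(z)b_s(w)\big).\label{schur4}
\end{align}
\end{lem}

\begin{proof}
Both sides of \eqref{schur3} equal $\frac{(1-t^2)(z-w)}{(1-tz)(1-tw)}$. By \eqref{schur3} for $s$ and for $t$, the left side of \eqref{schur4} is
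\[
b_t(z)b_t(w)\big(b_s(z)-b_s(w)\big)+b_t(z)-b_t(w).
\]
Setting $w=s$ in \eqref{schur3} gives $b_sb_t=1+\frac{1-st}{s-t}(b_s-b_t)$. Insert this at $z$ and at $w$.
\end{proof}

\begin{prop}\label{prop:split}
Let the parameters $\rho,s,t\in(x_*,1)$ be distinct. With $m=2$ in the first case and $m=1$ in the second, the kernels of the models defining $\Psi$ and $\Theta$ are
\[
\mathsf K=K+\frac{1-st}{s-t}\,X^s\wedge X^t\qquad\text{and}\qquad \mathsf K=K-X\wedge X^t,\quad X=I[p]-f^\rho\e_2 .
\]
\end{prop}

\begin{proof}
In the two models, $F=z^{-2}Hb_sb_t$ and $F=z^{-1}Hb_t$. Apply \eqref{schur4} or \eqref{schur3} under the integral in \eqref{bigK2}. The right sides of these identities separate the variables, and produce wedge products of the vectors
\[
\oint_C\frac{dz}{2\pi\I}\frac{H(z)}{z^{k+m}}\,b_u(z)p(z)=X^u(k),\qquad \oint_C\frac{dz}{2\pi\I}\frac{H(z)}{z^{k+m}}\,p(z)=X(k).
\]
To check these two formulas, note that $H(z)z^{-k-m}/(1-uz)$ has residue $-f^u(k)$ at $z=1/u$. So $U^u$ collects the residues at the points $1/x$ and $1/\rho$, and $-Y^u$ is the residue at $1/u$.

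What remains is \eqref{bigK2} with $F=z^{-m}H$, and we claim that this is $K$. The poles $1/x$ in both variables give $A[p]$. At $w=1/\rho$ we have $\frac{z-w}{zw-1}=-1/b_\rho(z)$, so this pole gives $Q(k)f^\rho(\ell)\e_2^T$. The pole $z=1/\rho$ gives the other half of $Q\wedge f^\rho\e_2$. The pair $z=w=1/\rho$ contributes nothing, because of the factor $z-w$.
\end{proof}

\subsection{Analytic continuation}
\begin{proof}[Proof of Theorem \ref{thm:finite}(1)]
Fix $s\in(a,1)$. First let $r,t\in(a,1)$, with $r,s,t$ distinct. Then $K$ and all the vectors below have type $(\alpha,0)$ for some $\alpha>0$. Let $\Lambda$ be the functional of Lemma \ref{lem:rank2} for $K$ and $X^s$. By Proposition \ref{prop:split},
\[
\Psi=\frac{\Pf(J-K)}{1-st}+\frac{\Lambda(Y^t-U^t)}{t-s}.
\]
We have the identity
\[
Y^t-U^t=(1-\cG)(Y^t+\cG Y^t-2U^t)+(t-s)V .
\]
Therefore Lemma \ref{lem:rank2} gives
\begin{equation}\label{main}
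\Psi=\Pf(J-K)\Big(\frac1{1-st}+\frac{[X^s,Y^t+\cG Y^t-2U^t]}{t-s}\Big)+\Lambda(V).
\end{equation}
Substitute $\cG=\cG_0+\cE$ and $X^s=U^s-Y^s$. The bracket becomes the two brackets in the definition of $c$, minus $[Y^s,Y^t+\cE Y^t]$. By \eqref{geom},
\begin{equation}\label{cancel}
Y^t+\cE Y^t=(1-rt)\Big(f^t,\ \frac{f^t(d+1)r^{k-d-1}}{t-r}\Big)^T .
\end{equation}
Writing $\Pi=\Pi(s,t)$, we obtain
\[
\frac{[Y^s,Y^t+\cE Y^t]}{t-s}=\frac{(1-rt)\Pi}{t-s}\Big(\frac{1-s^2}{(s-r)(1-st)}-\frac1{t-r}\Big)=\frac{\Pi}{1-st}+\frac{(1-r^2)\Pi}{(s-r)(t-r)} .
\]
The term $\Pi/(1-st)$ combines with $1/(1-st)$ to give $\Delta(s,t)$. So the scalar in \eqref{main} is $c$, and $\Psi$ equals \eqref{psi}.

We now continue this identity to the connected open set
\[
\mathcal D=\big\{(r,t)\in\mathbb C^2:\ 0<|r|<1/s,\ \ 0<|t|<1/a,\ \ r\notin\{a,s\},\ \ t\notin\{a,s,r,1/r\}\big\}.
\]
The explicit denominators in Definition \ref{def:HD} do not vanish on $\mathcal D$, apart from the removable one in $\Delta$. Near any point of $\mathcal D$ there are exponents $0\le\beta<\alpha\le\kappa$ and $\beta\le\beta'<\kappa$ such that, uniformly,
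\begin{equation}\label{bounds}
\begin{gathered}
I[\,\cdot\,]=O(e^{-\kappa k}),\qquad A[p]=O(e^{-\kappa(k+\ell)}),\qquad E=O(e^{\beta(k+\ell)}),\\
f^s=O(e^{-\alpha k}),\qquad f^r=O(e^{\beta k}),\qquad f^t=O(e^{\beta'k}).
\end{gathered}
\end{equation}
Indeed, take $e^{-\alpha}=s$, and take $e^{-\kappa}$, $e^\beta$ and $e^{\beta'}$ slightly above $a$, $\max(1,|r|)$ and $\max(e^\beta,|t|)$.

The quantities $\langle f^r,f^t\rangle$ and $Ef^t$ are given by \eqref{geom}. All other sums converge absolutely, for the following reasons.
\begin{itemize}
\item $K$, $U^s$, $U^t$ and $\cG_0Y^t$ have type $(\kappa,\beta)$, and $X^s$ has type $(\alpha,\beta)$. Together with \eqref{cancel}, this handles the two brackets in $c$.
\item $\cG Y^t$ has type $(\kappa,\beta')$, and $\cG$ maps this type to type $(\kappa,\beta)$. So $V$ has type $(\kappa,\beta)$.
\end{itemize}
By \eqref{had}, the expression \eqref{psi} is analytic on $\mathcal D$. It therefore equals the polynomial $\Psi$ on all of $\mathcal D$. For every $r$ in the High density phase we have $(r,1/s)\in\mathcal D$, and Lemma \ref{lem:shift} completes the proof.
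\end{proof}

\section{The Maximal current and Low density phases}\label{sec:LD}

\begin{proof}[Proof of Theorem \ref{thm:finite}(2) and (3)]
Fix $\x$, and first let $\rho,t\in(x_*,1)$ be distinct. The vector $Z$ contains all the residues of $X^t$ except the one at $1/t$ in the first component. Thus $X^t=Z-(1-\rho t)f^t\e_1$, and Proposition \ref{prop:split} becomes
\[
\mathsf K=\overline K+(1-\rho t)\,X\wedge f^t\e_1 .
\]
Let $\Lambda$ be the functional of Lemma \ref{lem:rank2} for $\overline K$ and $X$, and write $\Pi=\Pi(\rho,t)$. That lemma, with $v=f^t\e_1$, gives
\begin{equation}\label{main2}
\Theta=\frac{\Pf(J-\overline K)}{1-\rho t}+\Lambda(f^t\e_1)=\Pf(J-\overline K)\Big(\frac1{1-\rho t}+\langle X_2,f^t\rangle\Big)+\Lambda\big(\overline K(f^t\e_2)\big).
\end{equation}
Since $\langle X_2,f^t\rangle=\langle I[p_2],f^t\rangle-\Pi/(1-\rho t)$, the scalar is $\bar c$.

Multiples of $X$ do not affect $\Lambda$. Modulo $X$ we have $f^\rho\e_2\equiv I[p]$, so \eqref{K} gives
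\begin{equation}\label{modX}
\overline K(f^t\e_2)\equiv K(f^t\e_2)+\langle X_2,f^t\rangle Z\equiv\Omega+\frac{\Pi}{1-\rho t}(Q-Z)+(Ef^t)\e_2 .
\end{equation}
Next, $(1-\rho t)\sigma=(1/b_\rho-b_t)\,p$, and the residue at $z=\rho$ shows that $I^+[p/b_\rho]=Q+\rho^{-1}f^{1/\rho}\e_2$. In the integral defining $h$, the residues at $1/t$ and $1/\rho$ add up to $-Ef^t$, by \eqref{geom}. Including the residue at $\rho$, we get
\[
I^+[\sigma]=\frac{Q-Z+\rho^{-1}f^{1/\rho}\e_2}{1-\rho t},\qquad h=-Ef^t+\frac{\Pi\,\rho^{-1}f^{1/\rho}}{1-\rho t}.
\]
So the right side of \eqref{modX} is $\phi$, and $\Theta$ equals \eqref{theta}.

Now let $(\rho,t)$ be any point of $(x_*,1/x_*)^2$. Choose $\max(\rho,1/\rho,t)<e^\beta<e^\kappa<1/x_*$, and keep $\gamma'$ in $|z|>e^{-\beta}$. In a complex neighborhood of this point, integrals over $\gamma$ are $O(e^{-\kappa k})$, while $f^\rho$, $f^t$ and integrals over $\gamma'$ are $O(e^{\beta k})$.

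Every sum in Definition \ref{def:LD} pairs an integral over $\gamma$ with $f^t$. Hence $\bar c$ is analytic, and $\overline K$, $X$ and $\phi$ are analytic and of type $(\kappa,\beta)$. By \eqref{had}, the identity between $\Theta$ and \eqref{theta} extends to $(x_*,1/x_*)^2$. This square contains $(1,1)$ in the Maximal current phase and $(r,1/r)$ in the Low density phase. Lemma \ref{lem:shift} completes the proof.
\end{proof}

\section{Asymptotic analysis}\label{sec:asy}

We use the scaling \eqref{scale} and the constants \eqref{kappa}, and write $z=e^{\epsilon\zeta}$. For $|\operatorname{Re}v|<\log(1/a)$, put
\[
g(v)=\log\frac{1-ae^{-v}}{1-ae^{v}}-\mu v=\sum_{j\ge1}\frac{2a^j}{j}\sinh(jv)-\mu v .
\]

\subsection{An estimate on a circle}
\begin{lem}\label{lem:circle}
As $N\to\infty$, $(N-1)g(\epsilon\zeta)\to\zeta^3/3$ locally uniformly in $\zeta$. There are $C_1,c_1>0$ such that, for large $N$,
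\[
\big|e^{(N-1)g(\epsilon(\kappa+\I y))}\big|\le C_1e^{-c_1y^2},\qquad |y|\le\pi/\epsilon .
\]
\end{lem}

\begin{proof}
The series gives $g(v)=c_0v^3/6+O(v^5)$, and $N\epsilon^3=2/c_0$. This proves the first claim. For the second,
\[
g(\epsilon\kappa)-\operatorname{Re}g(\epsilon(\kappa+\I y))=\sum_{j\ge1}\frac{2a^j}{j}\sinh(j\epsilon\kappa)\big(1-\cos(j\epsilon y)\big)\ge\frac{4a\kappa}{\pi^2}\,\epsilon^3y^2,
\]
where we kept only the term $j=1$.
\end{proof}

\subsection{Limits of the Fredholm Pfaffians}
\begin{prop}\label{prop:conv}
If $d=d_N$ satisfies $\epsilon(d-\mu N)\to\tilde d$, then in the respective phases
\[
\epsilon\,\psi(d,N+1)\to\mathcal L(\tilde d),\qquad \epsilon\,\eta(d,N+1)\to\Phi(\tilde d),\qquad \epsilon\,\theta(d,N)\to\Xi(\tilde d).
\]
The three limits are entire functions of $\tilde d$.
\end{prop}

\begin{proof}
Write $k=d+\lceil\tau/\epsilon\rceil$ with $\tau>0$. Then $\epsilon\sum_{k>d}$ is an integral over $\tau\in(0,\infty)$, and $\tilde d+\tau$ is the variable of the limiting functions. We have
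\[
\frac{H(z)}{z^{k+m}}=e^{(N-1)g(\epsilon\zeta)}\,e^{-\epsilon(k+m-\mu(N-1))\zeta},
\]
with an extra factor $b_r(z)/z$ in the Maximal current phase. By Lemma \ref{lem:circle}, this converges to $\widetilde H(\zeta)e^{-(\tilde d+\tau)\zeta}$. The limit of $f^u$ follows. So does that of $\epsilon\Delta(u,1/u)$, which is a logarithmic derivative in $\zeta$ of a locally uniformly convergent sequence.

\emph{Contour integrals.} By \eqref{kappa}, for large $N$ the only singularities outside the circle $|z|=e^{\epsilon\kappa}$ are the points $1/x$. We may therefore take this circle, oriented clockwise, as $\gamma$. We take the image of $|\zeta|=\beta$ as $\gamma'$.

On these contours, each factor $u-u'$ or $1-uu'$, divided by $\epsilon$, converges to its substitute in Definition \ref{def:lim} and grows at most linearly in the integration variables. Each such factor in a denominator stays bounded away from zero, by comparing moduli and using the hypotheses of Theorem \ref{thm:limit}.

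Put $D=\operatorname{diag}(\epsilon^{-1},1)$, so that $\epsilon Dp\to\tilde p$, and note that $dz=\epsilon z\,d\zeta$. By Lemma \ref{lem:circle} and dominated convergence, the quantities
\[
DA[p]D,\quad DQ,\quad DI[p],\quad DU^u,\quad DY^u,\quad DZ,\quad \epsilon DI^+[\sigma],\quad \epsilon h
\]
converge to their substitutes, in the phases in which they occur. So do $E$, off the diagonal, and the closed forms $\epsilon\langle f^r,f^t\rangle$ and $\epsilon Ef^t$ of the High density phase.

Uniformly in $N$, a normalized integral over $\gamma$ is $O(e^{-\kappa\tau})$ in each variable, and one over $\gamma'$ is $O(e^{\beta\tau})$. In the High density phase, choose $\beta<\alpha<-\tilde s<\beta'<\kappa$. Then \eqref{bounds} holds uniformly in $N$ for the normalized quantities, with $\tau$ in place of $k$. In the other two phases the bounds at the end of Section \ref{sec:LD} hold in the same sense.

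\emph{Sums and Pfaffians.} Since $D^{-1}J^{-1}D^{-1}=\epsilon J^{-1}$, we have
\[
D\cG v=\epsilon\sum_{\ell>d}(DKD)J^{-1}(Dv),\qquad [v,v']=\epsilon\,[Dv,Dv'] .
\]
Also $\Pf(K(k_i,k_j))_{i,j=1}^n=\epsilon^n\Pf(DK(k_i,k_j)D)_{i,j=1}^n$. So every sum comes with one factor $\epsilon$ and is an integral in $\tau$. The bounds that proved absolute convergence in Sections \ref{sec:HD} and \ref{sec:LD} now give dominated convergence.

It follows that $\epsilon c$ and $\epsilon\bar c$ converge. It also follows that $DKD$, $DX^s$ and $\epsilon DV$ in the High density phase, and $D\overline KD$, $DX$ and $\epsilon D\phi$ in the other phases, converge almost everywhere and are uniformly of one type. By the linearity in Lemma \ref{lem:rank2},
\[
\epsilon\psi=(\epsilon c-1)\Pf(J-K)+\Pf(J-K-X^s\wedge\epsilon V),
\]
and similarly for $\eta$ and $\theta$. Now \eqref{had} gives the three limits.

\emph{Analyticity.} In the variable $\tau$, the limiting expressions depend on $\tilde d$ only through factors $e^{\pm\tilde d\tilde u}$ and one linear term. On the line $\zeta=\kappa+\I y$ we have $|e^{\zeta^3/3}|=e^{\kappa^3/3-\kappa y^2}$. So all the bounds hold locally uniformly for complex $\tilde d$, and the limits are entire by \eqref{had}.
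\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}
Consider the High density phase. For $x\in\R$, put
\[
F_N(x)=\Pb\big(\epsilon(G(N,N)-\mu N)\le x\big),\qquad \mathcal L_N(x)=\epsilon\,\psi\big(\lfloor\mu N+x/\epsilon\rfloor,N+1\big).
\]
Proposition \ref{prop:conv} applies along every convergent sequence of points $x$, so $\mathcal L_N\to\mathcal L$ locally uniformly. With $\nabla\varphi(x)=(\varphi(x)-\varphi(x-\epsilon))/\epsilon$, Theorem \ref{thm:finite}(1) reads
\[
F_N=\nabla\mathcal L_N+\frac{\epsilon r}{s-r}\nabla^2\mathcal L_N .
\]
Let $F=\mathcal L'+(\tilde s-\tilde r)^{-1}\mathcal L''$, and let $\varphi$ be smooth with compact support. Moving the differences onto $\varphi$ shows that $\int F_N\varphi\to\int F\varphi$.

Take $\varphi\ge0$ of integral one, supported in $(x,x+\delta)$. Since $F_N$ is nondecreasing, $F_N(x)\le\int F_N\varphi$, and so $\limsup_NF_N(x)\le\sup_{[x,x+\delta]}F$. In the same way, $\liminf_NF_N(x)\ge\inf_{[x-\delta,x]}F$. As $F$ is continuous, letting $\delta\to0$ proves (1).

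Part (2) is the same argument with $\eta$ and $s=1$. Part (3) is the same argument with $\theta$ and without the second difference. \qed

\appendix
\section{Comparison with Zeng's notation}\label{app}

We expand the functions of Section \ref{sec:def} and recover \cite[Sections 3--5]{Z}. Symbols not defined above are those of \cite{Z}, and $\bra{f}M$ is the function $\sum_{k>d}f(k)M(k,\cdot)$. Integrals around the points $1/x$ become integrals around the points $x$ under $w\mapsto1/w$.

\subsection{High density phase}
This change of variable turns $A[p]$ into the double integrals in $\widehat A_{11}$ and $\widehat A_{12}$, and into $\widehat B$. It also gives
\[
Q=(\widehat Q,-\widehat P)^T,\qquad I[b_up]=(G_u,R_u)^T,\qquad X^s=(g_1,-d_2)^T .
\]
In particular $K=\widehat K$, and $(\cG v)_j=\bra{v_2}\widehat K_{1j}-\bra{v_1}\widehat K_{2j}$. At $t=1/s$,
\[
\frac{Y^t}{t-s}=f^{1/s}\Big(\frac{s-r}{1-s^2},\,-\frac1{1-sr}\Big)^T,\qquad
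\frac{U^t}{t-s}=\frac s{1-s^2}\Big(G_{1/s},\ R_{1/s}+\frac{s-r}{1-sr}f^r\Big)^T .
\]
So $W=(\cG Y^t-2U^t)/(t-s)$ has the components
\begin{align*}
W_1&=-\tfrac{s-r}{1-s^2}\bra{f^{1/s}}\widehat A_{21}-\tfrac1{1-sr}\bra{f^{1/s}}\widehat A_{11}-\tfrac{2s}{1-s^2}G_{1/s},\\
W_2&=-\tfrac{s-r}{1-s^2}\bra{f^{1/s}}(\widehat A_{22}+E)-\tfrac1{1-sr}\bra{f^{1/s}}\widehat A_{12}-\tfrac{2s}{1-s^2}\big(R_{1/s}+\tfrac{s-r}{1-sr}f^r\big).
\end{align*}
Put $\lambda=\langle f^{1/s},f^r\rangle=\frac{r^{d+2}H(s)}{(s-r)s^{d+1}H(r)}$. Summing geometric series gives
\begin{gather*}
\bra{f^{1/s}}\widehat A_{21}=\frac{H(s)}{s^{d+1}}\widehat{\mathsf J}-\lambda\widehat Q,\qquad
\bra{f^{1/s}}\widehat A_{22}=\lambda\widehat P-\langle f^{1/s},\widehat P\rangle f^r+\bra{f^{1/s}}\widehat B,\\
\bra{f^{1/s}}E(k)=-\frac{H(s)}{1-sr}\Big(\frac{r^{k-d-1}}{s^{d+1}}+\frac{1-s^2}{(s-r)s^{k+1}}\Big).
\end{gather*}
With these expressions inserted,
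\[
V_j=\bra{W_2}\widehat K_{1j}-\bra{W_1}\widehat K_{2j}+\frac{U_j^t}{t-s}
\]
is $\widehat V_j$, term by term. Let $W_2^\circ$ be $W_2$ without its term containing $E$. The two brackets in $c$, divided by $t-s$, contribute
\begin{gather*}
-\langle W_1,d_2\rangle=\widehat{\mathcal A}_d+\widehat{\mathcal D}_d,\qquad -\langle W_2^\circ,g_1\rangle=\widehat{\mathcal B}_d+\widehat{\mathcal E}_d,\\
\frac{[U^s,Y^t]}{t-s}=\widehat\nu_d+\widehat\mu_d,\qquad \frac{[U^s,\cE Y^t]}{t-s}=\widehat{\mathcal C}_d .
\end{gather*}
The first two terms of $c$ equal
\[
d+2-(N-1)\frac{a(1/s+s-2a)}{(1-a/s)(1-as)}-\frac{s(1-r^2)}{(1-sr)(s-r)} .
\]
Thus \eqref{psi} is the function $\psi(d,N+1)$ of \cite[Definition 3.1]{Z}.

\subsection{Maximal current and Low density phases}
Our $H$ is the function $HR$ of \cite{Z} in MC, and $\overline H$ in LD. We omit the labels $M$ and $L$. Let $t=1/\rho$ and $\bar p=p/b_\rho=\big(\frac{1-\rho z}{z^2-1},\frac1{z-\rho}\big)^T$. Then
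\[
X=(g_1,-g_2)^T,\qquad Z=Q+\rho^{-1}f^{1/\rho}\e_2,\qquad A[p]-I[p]\wedge Q=A[\bar p],
\]
the last identity by \eqref{schur3}. Hence
\begin{align*}
\overline K&=A[\bar p]-\rho^{-1}I[p]\wedge f^{1/\rho}\e_2-\sgn(k-\ell)\rho^{-|k-\ell|-1}\e_2\e_2^T,\\
\Omega&=A[\bar p](f^{1/\rho}\e_2)+\rho^{-1}\langle I[p_2],f^{1/\rho}\rangle f^{1/\rho}\e_2 .
\end{align*}
After $w\mapsto1/w$ these are $\overline{\mathsf K}$ and $(\Omega_2,\Omega_1)^T$. The terms with the factor $\rho^{-1}$ are the residues at $z=\rho$ and $w=1/\rho$ in Zeng's integrals.

Next, $\sigma=\big(\frac\rho{z-\rho},\frac{\rho(z^2-1)}{(z-\rho)^2(1-\rho z)}\big)^T$, so $I^+[\sigma]=(\mathsf g_3,-\mathsf g_4)^T$. Residues give
\[
h(k)=H(\rho)\Big(\frac{\rho^{k-2d-1}-\rho^{1-k}}{\rho^2-1}+(k-d)\rho^{-k-1}\Big),
\]
with value $2k-2d-1$ at $\rho=1$. This is $\mathsf h(d,k)$, and so $\phi=(\phi_2,\phi_1)^T$. Finally, the two terms of $\bar c$ are the residues at $w=\rho$ and at $w\in\x$ of
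\[
\frac{H(\rho)}{\rho^d}\,\frac{w^{d+1}}{H(w)(w-\rho)^2},
\]
so $\bar c=e(d)$. Thus \eqref{theta} gives the functions $\eta$ and $\theta$ of \cite[Definitions 4.1 and 5.1]{Z}.

\subsection{Limiting functions}
Apply Definition \ref{def:lim} to these expanded expressions, and rotate the vertical lines to the usual Airy contours. This gives \cite[Definitions 3.3, 4.2 and 5.2]{Z}, the last of which uses the functions of \cite[(2.25)--(2.30)]{BFO} with $\delta=-\tilde r$ and $u=0$. The following corrections to the printed formulas are needed.
\begin{enumerate}
\item In $\mathcal L$, the term $-2\tilde s^2$ should be $-\tilde s^2$. Indeed,
\[
\frac{a(1/s+s-2a)}{(1-a/s)(1-as)}=\mu+g'(\log s)=\mu+\frac{c_0}2(s-1)^2+O(|s-1|^3),
\]
whereas the expansion in \cite[Section 8]{Z} has $c_0$ in place of $c_0/2$.
\item In $\widetilde\phi^M_2$, the free variable $Y$ should be $\tilde d$.
\item In the $(2,2)$ entries of the MC and LD kernels, each contour must be read as the limit of its finite time counterpart. In particular, the loops around $w=r$ and $w=1/r$ remain closed loops.
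\end{enumerate}

\end{document}
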